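\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\sn}{S^{n-1}}
\newcommand{\kno}{\mathcal K^n_o}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fq}{\mathfrak q}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\supp}{\operatorname{supp}}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal bounds in the Gauss Image Problem]{Optimal bounds in the Gauss Image Problem under the weak Aleksandrov condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
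\subjclass[2020]{52A20, 52A40, 52B11, 49Q22}
\keywords{Gauss Image Problem, weak Aleksandrov condition, a priori estimate}

\begin{abstract}
Suppose that a measure $\mu$ and an absolutely continuous measure $\lambda$ on $\sn$ satisfy the weak Aleksandrov inequality with constant $\alpha$ on all closed sets. We prove that the Gauss Image Problem has a solution whose outer to inner radius ratio is at most $\max_{N\le m}\big(128/(N^{2/n}\sin\alpha)\big)^N$, where $m\le\infty$ is the size of the support of $\mu$. For all $n$, $m$ and $\alpha$, only the absolute constant $128$ can be improved. In the plane we find the exact bound. For even measures the optimal order drops from exponential in $\alpha^{-n/2}$ to $\alpha^{1-n}$. We also show that Semenov's conjecture, in which $\alpha$ may depend on the set, is false, while its two-sided version is true.
\end{abstract}

\maketitle
\tableofcontents

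\section{Introduction}

The Gauss Image Problem of B\"or\"oczky, Lutwak, Yang, Zhang and Zhao \cite{GIP} asks which pairs of measures on the sphere are linked by the normals of a convex body. It belongs to the family of Minkowski problems, and it contains Aleksandrov's problem on integral curvature \cite{Aleks}. Let $n\ge2$, and let $\kno$ be the class of convex bodies in $\R^n$ having the origin as an interior point. For $K\in\kno$, with radial function $\rho_K$ and set $N(K,x)$ of outer unit normals at $x$, put
\[
\lambda(K,\omega)=\lambda\Big(\bigcup_{u\in\omega}N(K,\rho_K(u)u)\Big),\qquad \omega\subset\sn\text{ Borel}.
\]

\noindent\textbf{The Gauss Image Problem.} \textit{Given finite Borel measures $\mu$ and $\lambda$ on $\sn$, find $K\in\kno$ with $\mu=\lambda(K,\cdot)$.}

\smallskip

For absolutely continuous $\lambda$, a solution was obtained in \cite{GIP} under the strict Aleksandrov inequalities. An approach through mass transport is due to Oliker \cite{Oliker} and Bertrand \cite{Ber16}. The strict inequalities are not necessary, and Semenov relaxed them as follows. Write
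\[
\omega_{\frac\pi2-\alpha}=\{v\in\sn: u\cdot v>\sin\alpha\text{ for some }u\in\omega\}.
\]

\begin{defi}[{\cite[Definition 1.3]{Sem}}]\label{weak}
The measure $\mu$ is \emph{weakly Aleksandrov related} to $\lambda$ if their total masses agree and every closed subset $\omega$ of a closed hemisphere admits an $\alpha\in(0,\frac\pi2)$ with
\begin{equation}\label{WA}
\mu(\omega)\le\lambda(\omega_{\frac\pi2-\alpha}).
\end{equation}
\end{defi}

A measure is \emph{discrete} if its support is finite. For discrete $\mu$, let $\mathcal P_\mu$ consist of the polytopes $\conv\{\beta_uu:u\in\supp\mu\}$ with all $\beta_u>0$.

\begin{thm}[V. Semenov {\cite[Theorem 1.4]{Sem}}]\label{semenov}
Let $\lambda$ be absolutely continuous, and let $\mu$ be discrete, not concentrated on a closed hemisphere, and weakly Aleksandrov related to $\lambda$. Then $\mu=\lambda(P,\cdot)$ for some $P\in\mathcal P_\mu$.
\end{thm}

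Semenov conjectured that discreteness can be dropped \cite[Conjecture 6.3]{Sem}. The obstacle he identified is that his estimate \cite[Proposition 6.2]{Sem} for the ratio of radii
\[
\fq_K=\fR_K/\fr_K,\qquad \fR_K=\max\rho_K,\quad \fr_K=\min\rho_K,
\]
depends on the number and the position of the atoms. Bertrand \cite{Ber23} then proved existence without discreteness, assuming that one $\alpha$ serves all sets in Definition \ref{weak}. His proof controls certain chains by means of a partition of the sphere at scale $\alpha$, but his theorem states no estimate for the body.

Our aim is an existence theorem with the optimal estimate. Its hypothesis is the following.

\begin{defi}
Let $\alpha\in(0,\frac\pi2)$. We say that $\mu$ is \emph{$\alpha$-related} to $\lambda$ if their total masses agree and \eqref{WA} holds for every closed $\omega\subset\sn$.
\end{defi}

Such an $\alpha$ exists under the hypotheses of Semenov's theorem and of Bertrand's theorem, and its existence is necessary for solvability. See Proposition \ref{uniform}. For $A>0$ and $m\in\mathbb N\cup\{\infty\}$, define
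\[
M_n(m,A)=\max_{N\in\mathbb N,\ 1\le N\le m}\Big(\frac{A}{N^{2/n}}\Big)^N .
\]

\begin{thm}\label{main}
Let $\lambda$ be absolutely continuous, let $\mu$ be $\alpha$-related to $\lambda$, and suppose that $\supp\mu$ has at most $m\le\infty$ points. Then there is $K\in\kno$ with $\mu=\lambda(K,\cdot)$ and
\begin{equation}\label{mainbound}
\fq_K\le M_n\Big(m,\frac{128}{\sin\alpha}\Big)\le\exp\bigg(\frac2{en}\Big(\frac{128}{\sin\alpha}\Big)^{n/2}\bigg).
\end{equation}
Conversely, there is an absolute constant $c>0$ with the following property. For all $n$, $m$ and $\alpha$, there are measures as above for which every solution satisfies
\[
\fq_K\ge M_n\Big(m,\frac{c}{\sin\alpha}\Big).
\]
\end{thm}

The estimate involves neither the density of $\lambda$ nor the positions and weights of the atoms. For fixed $n$ and $\alpha\to0$, the worst ratio has order $\alpha^{-m}$ when $m$ is finite, and its logarithm has order $\alpha^{-n/2}$ when $m=\infty$. Theorem \ref{semenov} takes the following stronger form.

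\begin{cor}\label{polytope}
Under the hypotheses of Theorem \ref{semenov}, $\mu$ is $\alpha$-related to $\lambda$ for some $\alpha$. Let $\mu$ have $m$ atoms, and let $\gamma=\fr_{\conv(\supp\mu)}$. For each such $\alpha$ there is a solution $P\in\mathcal P_\mu$ with $\fq_P\le\gamma^{-1}M_n(m,128/\sin\alpha)$. The first factor is unavoidable, since $\fq_P\ge\gamma^{-1}$ for all $P\in\mathcal P_\mu$.
\end{cor}

In the plane we can compute the best bound exactly. For $Q\ge1$ and $2\le m<\infty$, set
\begin{gather*}
\theta_m(Q)=\min\Big\{\frac\pi2-\alpha,\ \frac{\pi+\alpha+\arcsin(1/Q)}{m-1}\Big\},\\
F_m(Q)=\frac{\sin^{m-1}(\alpha+\theta_m(Q))}{\sin^m\alpha},\qquad
F_\infty(Q)=\frac{e^{(\pi+\alpha+\arcsin(1/Q))\cot\alpha}}{\sin\alpha}.
\end{gather*}
For $2\le m\le\infty$, the function $F_m$ is continuous, nonincreasing and at least $1/\sin\alpha$. It therefore has a unique fixed point $Q(m,\alpha)$.

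\begin{thm}\label{plane}
For $n=2$ and $2\le m\le\infty$, the estimate \eqref{mainbound} can be replaced by $\fq_K\le Q(m,\alpha)$. No smaller number has this property.
\end{thm}

Symmetry changes the answer from exponential to polynomial.

\begin{thm}\label{even}
If the measures in Theorem \ref{main} are even, there is an origin-symmetric solution with $\fq_K\le 9^n(\sin\alpha)^{1-n}$. For each $Q<(\sin\alpha)^{1-n}$, there are even $\alpha$-related measures, with $\lambda$ absolutely continuous, for which every solution has $\fq_K>Q$.
\end{thm}

Finally, we settle the conjecture with the order of quantifiers used in Definition \ref{weak}.

\begin{thm}\label{conjecture}
For every $n\ge2$, there are an absolutely continuous $\lambda$ and a countably supported $\mu$, not concentrated on a closed hemisphere and weakly Aleksandrov related to $\lambda$, for which no solution exists. On the other hand, for absolutely continuous $\lambda$, a solution exists if and only if each of the two measures is weakly Aleksandrov related to the other.
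\end{thm}

Let us describe the method. Solutions need not be unique, and one pair of measures may have solutions of arbitrarily large ratio, so a good solution has to be selected. We discretize both measures, use the transport formulation of \cite{Oliker,Ber16}, and take the smallest solution containing the unit ball. Semenov's partial rescaling \cite{Sem} shows that this body has, at every scale, a normal that makes an angle at most $\frac\pi2-\alpha$ with the radius. We count such scales by attaching to them disjoint lenses on the sphere. The gain of a square root from passing to parallel sets is an idea of Dudley \cite{Dudley}, and the sequences we count resemble the convexified packings of \cite{AMST}. For the lower bound, we build a long path along which the transport is forced and the radius must grow at every step.

\section{Preliminaries}

All measures are nonzero and finite. We write $B$ for the closed unit ball, $d$ for the spherical distance, $\sigma$ for the uniform probability measure on $\sn$, and $\sigma_W$ for its normalized restriction to $W$. Throughout,
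\[
\eps=\sin\alpha .
\]
Standard facts on convex bodies can be found in \cite{S14}. The support function of $K\in\kno$ satisfies $\fr_K\le h_K\le\fR_K$ and $\rho_K(u)\,u\cdot v\le h_K(v)$. Equality holds in the last inequality exactly on the compact set
\[
\Gamma_K=\{(u,v)\in\sn\times\sn: v\in N(K,\rho_K(u)u)\}.
\]
In particular,
\begin{equation}\label{angle}
u\cdot v\ge1/\fq_K\qquad\text{on }\Gamma_K.
\end{equation}
A \emph{coupling} of $\mu$ and $\lambda$ is a measure on $\sn\times\sn$ with first marginal $\mu$ and second marginal $\lambda$. We call $K\in\kno$ a \emph{weak solution} for $(\mu,\lambda)$ if some coupling is concentrated on $\Gamma_K$. The next lemma is standard in mass transport; compare \cite{Ber16,Ber23}.

\begin{lem}\label{basic}
\textup{(a)} If $\lambda$ is absolutely continuous, then $K$ is a weak solution if and only if $\mu=\lambda(K,\cdot)$.

\textup{(b)} Let $\mu_k\to\mu$ and $\lambda_k\to\lambda$ weakly, and let $K_k$ be weak solutions for $(\mu_k,\lambda_k)$ with $\limsup\fq_{K_k}\le Q<\infty$. Then $(\mu,\lambda)$ has a weak solution with $\fq_K\le Q$, which is origin-symmetric if all $K_k$ are.

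\textup{(c)} If $K$ and $L$ are weak solutions for $(\mu,\lambda)$, then every coupling concentrated on $\Gamma_K$ is concentrated on $\Gamma_L$.
\end{lem}

\begin{proof}
(a) For almost every $v$, the function $h_K$ is differentiable at $v$, and $T(v)=\nabla h_K(v)/|\nabla h_K(v)|$ is the only $u$ with $(u,v)\in\Gamma_K$. Hence $\lambda(K,\cdot)=T_\#\lambda$, and $(T,\mathrm{id})_\#\lambda$ is the only measure on $\Gamma_K$ with second marginal $\lambda$.

(b) Normalize $\fr_{K_k}=1$. Along a subsequence, $K_k\to K$ with $B\subset K\subset QB$, and the couplings converge weakly to a coupling $\Pi$ of $\mu$ and $\lambda$. The nonnegative functions $h_{K_k}(v)-\rho_{K_k}(u)\,u\cdot v$ converge uniformly, so their limit has $\Pi$-integral zero.

(c) Put $f_K(u,v)=\log h_K(v)-\log\rho_K(u)$. On $\Gamma_K$ we have $f_K=\log u\cdot v\le f_L$, and on $\Gamma_L$ we have $f_L\le f_K$. The integral of $f_L-f_K$ is the same for all couplings, so it is zero. Thus $f_L=\log u\cdot v$ almost everywhere for any coupling concentrated on $\Gamma_K$.
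\end{proof}

\begin{lem}\label{chain}
If $(u_i,w_i)\in\Gamma_K$ for $1\le i\le N$ and $u_{i-1}\cdot w_i>0$ for $2\le i\le N$, then
\[
\fq_K\ge\prod_{i=2}^N(u_{i-1}\cdot w_i)\Big/\prod_{i=1}^N(u_i\cdot w_i).
\]
\end{lem}

\begin{proof}
Multiply the inequalities $\rho_K(u_i)\,u_i\cdot w_i=h_K(w_i)\ge\rho_K(u_{i-1})\,u_{i-1}\cdot w_i$, and use $\rho_K(u_1)\,u_1\cdot w_1\ge\fr_K$ and $\rho_K(u_N)\le\fR_K$.
\end{proof}

\section{Variants of the Weak Aleksandrov Condition}

We first compare our hypothesis with those of \cite{Sem,Ber23}.

\begin{prop}\label{uniform}
Let $\mu$ be weakly Aleksandrov related to $\lambda$. Then $\mu$ is $\alpha$-related to $\lambda$ for some $\alpha$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\mu$ is discrete;
\item[(b)] $\lambda$ is weakly Aleksandrov related to $\mu$;
\item[(c)] $\lambda$ is absolutely continuous, $\mu$ is not concentrated on a closed hemisphere, and one constant serves all sets in Definition \ref{weak}.
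\end{enumerate}
Conversely, if $K$ is a weak solution for a pair of measures and $\sin\alpha<1/\fq_K$, then each of them is $\alpha$-related to the other.
\end{prop}

\begin{proof}
Normalize the masses to be $1$, and suppose that no $\alpha$ works. For each $k\ge2$ there is then a closed set $A_k\subset\supp\mu$ such that
\begin{equation}\label{violate}
\mu(A_k)+\lambda(C_k)>1,\qquad C_k=\{v\in\sn:u\cdot v\le1/k\text{ for all }u\in A_k\}.
\end{equation}
Both sets are nonempty. Pass to a subsequence along which $A_k\to A$ and $C_k\to C$ in the Hausdorff metric. Then $u\cdot v\le0$ on $A\times C$, so each of $A$ and $C$ lies in a closed hemisphere. Since $\mu(A)\ge\limsup\mu(A_k)$ and $\lambda(C)\ge\limsup\lambda(C_k)$, we also have $\mu(A)+\lambda(C)\ge1$.

Let $\beta$ be a constant for which \eqref{WA} holds on $A$. For large $k$, the set $C_k$ misses $A_{\frac\pi2-\beta}$, so $\lambda(C_k)\le1-\mu(A)$. By \eqref{violate}, $\mu(A_k)>\mu(A)$.

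In case (a) this is impossible, because $A_k=A$ for large $k$. In case (b), exchanging the roles of the measures gives $\mu(A_k)\le1-\lambda(C)\le\mu(A)$, again a contradiction. In case (c), $\mu(A)<1$ and so $\lambda(C)>0$. The convex cone $\{y:u\cdot y\le0\text{ for all }u\in A\}$ therefore has an interior point $w$. We have $u\cdot w<0$ on $A$, and hence on $A_k$ for large $k$. Thus $A_k$ lies in a hemisphere, and \eqref{violate} contradicts the existence of a single constant.

For the converse, let $\Pi$ be a coupling concentrated on $\Gamma_K$. By \eqref{angle}, we have $\Pi(\omega\times\sn)\le\Pi(\sn\times\omega_{\frac\pi2-\alpha})$, and likewise with the factors exchanged.
\end{proof}

\begin{rmk}
For an estimate of $\fq_K$ one has to test all closed sets. On $S^1$, let $\mu$ have unit atoms at $(\pm\cos\eta,\sin\eta)$ and $(0,-1)$. Let $\lambda$ spread unit mass over each of the arcs of radius $\eta$ about $(\pm1,-1)/\sqrt2$ and $(0,1)$. For small $\eta>0$, a closed semicircle contains at most two atoms, and \eqref{WA} holds on its closed subsets with $\alpha=\pi/8$. Yet \eqref{angle}, applied to the arc about $(0,1)$, gives $\fq_K\ge1/\sin2\eta$ for every solution.
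\end{rmk}

Definition \ref{weak} alone does not guarantee a solution.

\begin{prop}\label{counter}
There are measures with the properties in the first sentence of Theorem \ref{conjecture}.
\end{prop}

\begin{proof}
Let $w_0,\dots,w_n\in\sn$ be the vertices of a regular simplex, and let $f$ be a unit vector orthogonal to $w_0$. Put
\[
H=\{v\in\sn:v\cdot w_0>0\},\qquad u_k=\cos(1/k)\,w_0+\sin(1/k)\,f\quad(k\ge1).
\]
Choose closed caps $C_i$ about $w_i$, of radius less than $\pi/2$, with $C_i\cap H=\emptyset$ for $i\ge1$. Choose a closed cap $D_k$ inside the nonempty open set
\[
\{v\in\sn:v\cdot w_0<0,\ v\cdot u_k>0,\ |v-f|<1/k\}.
\]
Define
\[
\mu=\sum_{i=0}^n\delta_{w_i}+\sum_{k\ge1}2^{-k}\delta_{u_k},\qquad
\lambda=\sum_{i=0}^n\sigma_{C_i}+\sum_{k\ge1}2^{-k}\sigma_{D_k}.
\]
If $j\le k$ and $v\in D_k$, then
\[
\cot(1/j)\,v\cdot w_0+v\cdot f\ge\cot(1/k)\,v\cdot w_0+v\cdot f>0.
\]
So $v\cdot u_j>0$ on the compact set $E_j=\{f\}\cup\bigcup_{k\ge j}D_k$. Given a closed set $\omega$, let $j$ be the least index with $u_j\in\omega$, if there is one. For small $\alpha$, the set $\omega_{\frac\pi2-\alpha}$ contains $E_j$ and every $C_i$ with $w_i\in\omega$. This proves \eqref{WA}.

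Suppose that $K$ is a solution, and take $k$ with $|u_k-w_0|<1/\fq_K$. By \eqref{angle}, all normals in the radial directions $w_0$ and $u_k$ lie in $H$. Hence $1+2^{-k}=\mu(\{w_0,u_k\})\le\lambda(H)=1$, which is absurd.
\end{proof}

\section{Partial Rescaling and Upper Estimates}\label{upper}

In this section both measures are discrete. We begin by selecting a weak solution.

\begin{prop}\label{select}
Let $\mu=\sum\mu_i\delta_{u_i}$ be $\alpha$-related to $\lambda=\sum\lambda_j\delta_{v_j}$, and suppose that $\mu$ has at most $m<\infty$ atoms. There is a weak solution $K=\conv(B\cup X)$, with $\fr_K=1$ and with $X\subset\partial K$ a nonempty set of at most $m$ points, such that:
\begin{enumerate}
\item[(i)] if $1/\eps<t<\fR_K$, there are $x\in X$ and $v\in N(K,x)$ with $|x|\le t$ and $x\cdot v\ge\eps t$;
\item[(ii)] if $1\le t\le\fR_K$, there are $x\in\partial K$ and $v\in N(K,x)$ with $|x|=t$ and $x\cdot v\ge\eps t$.
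\end{enumerate}
If the measures are even, $K$ can be taken origin-symmetric.
\end{prop}

\begin{proof}
The weighted marriage theorem \cite{Gale} states that two weight systems of equal mass on the sides of a finite bipartite graph have a coupling along its edges, provided that each set on the first side weighs at most as much as its set of neighbors. Thus \eqref{WA} gives a coupling concentrated on $\{u\cdot v>0\}$. Among these couplings, let $\Pi=(\Pi_{ij})$ maximize $\sum\Pi_{ij}\log(u_i\cdot v_j)$. Linear programming duality gives, after exponentiation, positive numbers $\rho_i,h_j$ with
\begin{equation}\label{dual}
\rho_i\,u_i\cdot v_j\le h_j\quad\text{for all }i,j,\qquad\text{with equality if }\Pi_{ij}>0.
\end{equation}
Consider the solutions of \eqref{dual} with all $h_j\ge1$. Every index occurs in an equality, so they satisfy $\rho_i\ge1$ and $h_j\le\max_i\rho_i$. By compactness, one of them minimizes $\sum\rho_i$. It has $\min h_j=1$.

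Put $X=\{\rho_iu_i\}$ and $K=\conv(B\cup X)$. Then $h_K(v_j)=h_j$, $X\subset\partial K$, $\fr_K=1$ and $\fR_K=\max\rho_i$. Moreover, $\Pi$ is concentrated on $\Gamma_K$.

Let $1/\eps<t<\fR_K$, and set
\[
I=\{i:\rho_i>t\}\ne\emptyset,\qquad J=\{j:u_i\cdot v_j>\eps\text{ for some }i\in I\}.
\]
For $j\in J$ we have $h_j>\eps t>1$. We claim that
\begin{equation}\label{contact}
\rho_l\,u_l\cdot v_j=h_j\qquad\text{for some }l\notin I,\ j\in J.
\end{equation}
Otherwise $\Pi$ vanishes on $I^c\times J$. Since $\sum_I\mu_i\le\sum_J\lambda_j$ by \eqref{WA}, it then vanishes on $I\times J^c$ too. Multiply $\rho_i$ for $i\in I$ and $h_j$ for $j\in J$ by a common factor slightly less than $1$. The relations on $I\times J$ and $I^c\times J^c$ are unaffected, those on $I\times J^c$ remain true, and those on $I^c\times J$ were strict. So \eqref{dual} and $h_j\ge1$ persist, contrary to minimality. This proves \eqref{contact}, and with it (i).

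Assertion (ii) holds at a farthest point if $t=\fR_K$. If $t\le1/\eps$, it holds at any boundary point of norm $t$, because $h_K\ge1$. In the remaining case, take $j$ from \eqref{contact} and $i\in I$ with $u_i\cdot v_j>\eps$. On the shorter arc $G$ from $v_j$ to $u_i$ we have $h_K(v)\ge\rho_i\,u_i\cdot v>\eps t$.

Let $G_-$ and $G_+$ consist of those $v\in G$ for which the face of $K$ with normal $v$ has a point of norm at most $t$, respectively at least $t$. These sets are closed and cover $G$. We have $v_j\in G_-$ by \eqref{contact}, and $u_i\in G_+$ since $h_K(u_i)>t$. Hence some $v$ lies in both. Its face is convex, so it has a point of norm $t$. This proves (ii).

For even measures, average $\Pi$ with its reflection. The geometric mean of a solution of \eqref{dual} and its reflection is then a symmetric solution, and we minimize among symmetric solutions. The sets $I$ and $J$ are symmetric, so the proof is unchanged.
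\end{proof}

For the rest of the section, $K$ is the body just constructed and $R=\fR_K=\fq_K$. The exponent $n/2$ comes from the next lemma.

\begin{lem}\label{lens}
Let $u,v\in\sn$ and $\delta=u\cdot v>0$. The lens
\[
L(u,v)=\Big\{z\in\sn:d(z,u)<\frac\pi4,\ \ d(z,v)<\frac\pi4-\arcsin\frac\delta2\Big\}
\]
satisfies $\sigma(L(u,v))\ge2(\delta/64)^{n/2}$.
\end{lem}

\begin{proof}
Call the two radii $a$ and $b$. Then $a\ge b\ge\pi/12>1/4$, and
\[
a+b-d(u,v)=\arcsin\delta-\arcsin(\delta/2)\ge\delta/2.
\]
So some $w$ on the arc from $u$ to $v$ has $d(w,u)\le a-\delta/4$ and $d(w,v)\le b-\delta/4$. Let $E$ be a two-dimensional subspace containing $u$ and $v$. Write $z=\sqrt{1-|y|^2}\,w'+y$ with $w'\in E\cap\sn$ and $y\in E^\perp$. If $d(w',w)\le\delta/8$ and $|y|^2<\delta/64$, then
\[
z\cdot v\ge w'\cdot v-|y|^2>\cos\Big(b-\frac\delta8\Big)-\frac\delta{64}\ge\cos b,
\]
because $\sin(\frac\pi{12}-\frac18)>\frac18$. In the same way $z\cdot u>\cos a$, so $z\in L(u,v)$.

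Under $\sigma$, the variables $w'$ and $y$ are independent and uniformly distributed on the circle and on the unit ball of $E^\perp$. Hence
\[
\sigma(L(u,v))\ge\frac\delta{8\pi}\Big(\frac\delta{64}\Big)^{(n-2)/2}=\frac8\pi\Big(\frac\delta{64}\Big)^{n/2}.\qedhere
\]
\end{proof}

\begin{prop}\label{upgeneral}
We have $R\le M_n(m,128/\eps)$.
\end{prop}

\begin{proof}
Choose $x_0\in X$ with $|x_0|=R$. Suppose that $x_{k-1}$ has been chosen. If $|x_{k-1}|\le2/\eps$, put $N=k$ and stop. Otherwise apply (i) with $t=|x_{k-1}|/2$ to obtain $x_k\in X$ and $w_k\in N(K,x_k)$. With $\bar x_k=x_k/|x_k|$ and $\delta_k=\bar x_k\cdot w_k$, we have
\[
2|x_k|\le|x_{k-1}|\le\frac{2\delta_k}\eps|x_k|.
\]
The chosen points are distinct, so the process stops with $N\le m$. Setting $\delta_N=1$, we get
\begin{equation}\label{product}
R\le(2/\eps)^N\delta_1\cdots\delta_N.
\end{equation}

For $1\le l<k<N$, the inequality $x_l\cdot w_k\le x_k\cdot w_k$ gives $\bar x_l\cdot w_k\le\delta_k/2$. Equivalently, $d(\bar x_l,w_k)\ge\frac\pi2-\arcsin(\delta_k/2)$. By the triangle inequality, $L(\bar x_l,w_l)$ and $L(\bar x_k,w_k)$ are disjoint. Lemma \ref{lens} yields
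\[
\sum_{k=1}^N(\delta_k/64)^{n/2}\le\frac12+\frac1{64}<1.
\]
By the inequality of arithmetic and geometric means, $\delta_1\cdots\delta_N\le(64N^{-2/n})^N$. Now use \eqref{product}.
\end{proof}

\begin{prop}\label{upplane}
If $n=2$ and $m\ge2$, then $R\le Q(m,\alpha)$.
\end{prop}

\begin{proof}
We may assume that $R>1/\eps$. Outside $B$, the boundary of $K$ consists of finitely many edges. Call an edge $E$ \emph{far} if its line has distance $p_E>1$ from the origin. The endpoints of a far edge belong to $X$. The set $X$ cuts $\partial K$ into at most $m$ closed arcs, and one of them meets $B$. So there are at most $m-1$ far edges.

For a far edge, $T_E=\{|x|:x\in E,\ \eps|x|\le p_E\}$ is a closed interval, possibly empty. By (ii), these intervals contain every $t\in(1/\eps,R]$ that is not the norm of a point of $X$. Being closed, they cover $[1/\eps,R]$. Hence there is a partition $1/\eps=t_0<\dots<t_k=R$, with $k\le m-1$, such that each $[t_{l-1},t_l]$ lies in some $T_{E_l}$. Put
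\[
\beta_l=\arcsin(p_{E_l}/t_l)\ge\alpha,\qquad
\varphi_l=\arcsin(p_{E_l}/t_{l-1})-\beta_l\in\Big[0,\frac\pi2-\alpha\Big].
\]

Consider a segment of a line at distance $p$ from the origin, along which the norm increases from $s$ to $t$. It subtends the angle
\[
\int_s^t\frac{p\,d\tau}{\tau\sqrt{\tau^2-p^2}}=\arcsin\frac ps-\arcsin\frac pt,
\]
and the integrand increases with $p$. Each circle of radius $\tau\in(1,R)$ meets $\partial K$ at least twice, on edges with $p\ge1$. For $\tau\in(t_{l-1},t_l)$, one of these points lies on $E_l$. Adding the angles subtended by all edges, we obtain
\[
2\pi\ge\arccos\frac1R+\arccos\eps+\sum_l\varphi_l .
\]
That is, $\sum_l\varphi_l\le\pi+\alpha+\arcsin(1/R)$. Furthermore,
\[
\frac{t_l}{t_{l-1}}=\cos\varphi_l+\cot\beta_l\sin\varphi_l\le\frac{\sin(\alpha+\varphi_l)}{\sin\alpha}.
\]
Append zeros to obtain $m-1$ angles $\varphi_l$. Their mean is at most $\theta_m(R)$. Since $\log\sin(\alpha+\varphi)$ is concave and increasing on $[0,\frac\pi2-\alpha]$, multiplication gives $R\le F_m(R)$. As $F_m$ is nonincreasing, $R\le Q(m,\alpha)$.
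\end{proof}

\begin{prop}\label{upeven}
If $K=-K$, then $R\le9^n\eps^{1-n}$.
\end{prop}

\begin{proof}
Put $D=9/\eps$ and suppose that $R>9D^{n-1}$. For $0\le k<n$, use (ii) to choose $x_k\in\partial K$ and $w_k\in N(K,x_k)$ with $|x_k|=D^k$ and $x_k\cdot w_k\ge\eps D^k$. Choose $x_n\in K$ with $|x_n|=R$, and let $w_n=x_n/R$. The matrix
\[
a_{lk}=\frac{x_l\cdot w_k}{x_k\cdot w_k},\qquad 0\le l,k\le n,
\]
has rank at most $n$ and unit diagonal. Symmetry of $K$ gives $|a_{lk}|\le1$. For $l<k$, the estimate $|x_l\cdot w_k|\le D^l$ gives $|a_{lk}|\le9^{l-k}$.

The conjugate matrix $(3^{k-l}a_{lk})$ thus has unit diagonal and entries bounded by $3^{-|k-l|}$. It is strictly diagonally dominant, so its rank is $n+1$. This is a contradiction.
\end{proof}

\section{Measures with Only Eccentric Solutions}

A \emph{configuration} is a finite family of pairs $(u_i,w_i)$ of unit vectors with $u_i\cdot w_i\ge\eps$. By its weak solutions we mean those for the measures $\sum\delta_{u_i}$ and $\sum\delta_{w_i}$. It suffices to find our examples among configurations.

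\begin{lem}\label{smooth}
Suppose that every weak solution of a configuration has $\fq_K>Q$. Then $\mu=\sum\delta_{u_i}$ is $\alpha$-related to an absolutely continuous $\lambda$ for which every solution has $\fq_K>Q$. If the configuration is invariant under $(u,w)\mapsto(-u,-w)$, then $\lambda$ can be taken even.
\end{lem}

\begin{proof}
The sets $W_i=\{v\in\sn:|v-w_i|<\eta,\ u_i\cdot v>\eps\}$ are open and nonempty. The measure $\mu$ is $\alpha$-related to $\lambda_\eta=\sum\sigma_{W_i}$, and $\lambda_\eta\to\sum\delta_{w_i}$ as $\eta\to0$. By Lemma \ref{basic}(a) and (b), every sufficiently small $\eta$ works.
\end{proof}

\begin{rmk}
The proof allows us to add to $(\mu,\lambda_\eta)$ any fixed $\alpha$-related pair, with absolutely continuous second member, multiplied by $\eta$. At the cost of $n$ further atoms, we can thus make $\supp\mu$ contain the vertices of a regular simplex. The examples then satisfy all hypotheses of Theorem \ref{semenov}, with $\gamma\ge1/n$ in Corollary \ref{polytope}.
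\end{rmk}

We need a long path of separated points. A cubic grid would suffice if $c$ were allowed to depend on $n$. The following lemma removes that dependence.

\begin{lem}\label{snake}
There is an absolute constant $c_0\in(0,1)$ with the following property. Let $k\ge0$, $0<S\le1$ and $s=c_0S$. The ball of radius $2$ about the origin of $\R^k$ contains a sequence of at least $S^{-k}$ points in which any two terms have distance at least $s$, and consecutive terms have distance exactly $s$.
\end{lem}

\begin{proof}
Put $\tau=75^{-10}$ and $c_0=\tau^3/17$. For $k=0$, take one point. For $k=1,2$, run back and forth through the rows of a grid of mesh $s$ with $\lceil1/S\rceil$ points on each side.

Let $k\ge3$. Take a maximal subset $Z$ of the unit ball with mutual distances at least $S$, containing the origin and two opposite unit vectors. The open balls of radius $S$ about its points cover the unit ball. So $|Z|\ge S^{-k}$, and the graph joining points of $Z$ at distance less than $2S$ is connected. Walk around a spanning tree, using each edge twice. This gives points $q_1,\dots,q_\ell\in Z$ with $\ell=2|Z|-1$ and $|q_{i+1}-q_i|\le2S$.

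By comparison of volumes, a ball of radius $tS$ contains at most $(2t+1)^k$ points of $Z$. In particular, each point is visited at most $5^k$ times. Call $j$ a \emph{neighbor} of $i$ if $|q_j-q_i|\le7S$. Each index has at most $75^k$ neighbors.

Choose points $g_1,\dots,g_\ell$ in turn, with $|g_i-q_i|\le S$, subject to the following requirement: $g_i$ has distance at least $\tau S$ from the affine hull of any one, two or three points $g_j$ whose indices $j<i$ are neighbors of $i$. To see that this is possible, note that the $\tau S$-neighborhood of a two-dimensional plane occupies at most the fraction $\frac k2\tau^{k-2}$ of a ball of radius $S$. The total excluded fraction is therefore at most
\[
75^{3k}\,\frac k2\,\tau^{k-2}\le(2\cdot75^9\tau)^{k-2}<1.
\]

We claim that the segments $[g_i,g_{i+1}]$ and $[g_j,g_{j+1}]$ have distance greater than $s$ when $j\ge i+2$. Suppose not. Every point of the first segment is within $3S$ of both $q_i$ and $q_{i+1}$, and similarly for the second. So the four indices are mutual neighbors, and the tetrahedron spanned by the endpoints has volume at least $(\tau S)^3/6$. But two opposite edges have lengths at most $4S$ and distance at most $s$, so the volume is at most $16S^2s/6$. This contradicts the choice of $c_0$.

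Let $g:[1,\ell]\to\R^k$ be the polygonal path with $g(i)=g_i$. Set
\[
t_1=1,\qquad t_{i+1}=\max\{t:|g(t)-g(t_i)|\le s\}.
\]
By the claim and induction, $t_i\le i+1<\ell$ for $i\le\ell-2$. By continuity and maximality, the points $g(t_1),\dots,g(t_{\ell-2})$ have the required distances. Their number is $2|Z|-3\ge|Z|\ge S^{-k}$.
\end{proof}

\begin{prop}\label{lowgeneral}
Let $c=c_0^2/108$ and $N\ge1$, and suppose that $\Lambda=c/(\eps N^{2/n})>1$. There is a configuration of $N$ pairs all of whose weak solutions have $\fq_K>\Lambda^N$.
\end{prop}

\begin{proof}
Put $S=N^{-1/n}$, $s=c_0S$ and $\kappa=36\eps$, so that $\Lambda=s^2/(3\kappa)$ and $\kappa<s^2/3$. Take the path of Lemma \ref{snake} in $\R^{n-2}$, and place a copy of it at each height $0,-s^2,\dots,-\lfloor S^{-2}\rfloor s^2$. Traverse the copies from the top down, alternately forwards and backwards. This gives at least $S^{-n}=N$ points $(y_i,z_i)\in\R^{n-2}\times[-1,0]$, of which we keep the first $N$. Define
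\[
p_1=y_1,\qquad p_i=\tfrac23y_{i-1}+\tfrac13y_i\quad(i\ge2),\qquad f_i(j)=z_j-|y_j-p_i|^2.
\]
We claim that
\begin{equation}\label{gaps}
f_i(i-1)\ge f_i(i)+\frac{s^2}3\quad(i\ge2),\qquad f_i(j)\le f_i(i)-\frac{s^2}3\quad(j>i).
\end{equation}
If $i$ starts a copy, then $p_i=y_i$, and both inequalities hold even with $s^2$ in place of $s^2/3$. Otherwise $f_i(i-1)=z_i-s^2/9$ and $f_i(i)=z_i-4s^2/9$. For $j$ in a lower copy, $f_i(j)\le z_i-s^2$. For $j>i$ in the same copy,
\[
|y_j-p_i|^2=\tfrac23|y_j-y_{i-1}|^2+\tfrac13|y_j-y_i|^2-\tfrac29s^2\ge\tfrac79s^2.
\]
This proves \eqref{gaps}.

In $\R^{n-2}\times\R\times\R$, put
\[
a_j=(y_j,\ z_j-|y_j|^2,\ 1),\qquad b_i=(2p_i,\ 1,\ \kappa-f_i(i)-|p_i|^2).
\]
These vectors have lengths between $1$ and $6$, and
\[
a_j\cdot b_i=\kappa+f_i(j)-f_i(i).
\]
Thus $u_i=a_i/|a_i|$ and $w_i=b_i/|b_i|$ satisfy $u_i\cdot w_i\ge\eps$, while $u_j\cdot w_i<0$ for $j>i$. In particular, the $u_i$ are distinct, and so are the $w_i$.

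Let $K$ be a weak solution. By \eqref{angle}, its coupling is a triangular doubly stochastic matrix, hence the identity matrix. So $(u_i,w_i)\in\Gamma_K$ for all $i$. Lemma \ref{chain} and \eqref{gaps} give
\[
\fq_K\ge\frac{|a_N|\,|b_1|}{\kappa^N}\prod_{i=2}^N(a_{i-1}\cdot b_i)\ge\frac{(s^2/3)^{N-1}}{\kappa^N}>\Lambda^N.\qedhere
\]
\end{proof}

In the plane, the extremal configuration lies on a logarithmic spiral.

\begin{prop}\label{lowplane}
For $n=2$ and $2\le m<\infty$, there is a configuration of $m$ pairs all of whose weak solutions have ratio at least $Q(m,\alpha)$.
\end{prop}

\begin{proof}
Write $Q=Q(m,\alpha)$, $\theta=\theta_m(Q)$ and $b=\sin(\alpha+\theta)/\eps>1$. Then $Q=b^{m-1}/\eps$. For $1\le i\le m$, let $w_i$ and $u_i$ have polar angles $i\theta$ and $i\theta+\frac\pi2-\alpha$. Put $x_i=b^{i-1}u_i/\eps$. Then $u_i\cdot w_i=\eps$, and
\[
x_j\cdot w_i=\frac{b^{i-1}}\eps\,g(j-i),\qquad\text{where } g(t)=b^t\sin(\alpha-t\theta).
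\]

We claim that $g(t)\le\eps$ for all integers $t\le m-1$. On the interval $J=\{t:0<\alpha-t\theta<\pi\}$, the function $g$ is log-concave, and $g(-1)=g(0)=\eps$. Hence $g\le\eps$ on $J\setminus(-1,0)$. Also $g\le b\eps$ on $(-1,0)$, since $\alpha+\theta\le\frac\pi2$.

To the left of $J$, the function $g$ is positive only on translates of $J$ by multiples of $2\pi/\theta$. Each translation multiplies it by $b^{-2\pi/\theta}<1/b$, so $g\le\eps$ there. If $t\le m-1$ lies to the right of $J$, then $0\le t\theta-\alpha\le\pi+\arcsin(1/Q)$, and so $g(t)\le b^{m-1}/Q=\eps$. The claim follows.

Consequently $x_j\cdot w_i\le b^{i-1}=x_i\cdot w_i$ for all $i,j$. Since $b^{i-1}\ge1$, all pairs $(u_i,w_i)$ belong to $\Gamma_K$ for $K=\conv(B\cup\{x_1,\dots,x_m\})$. By Lemma \ref{basic}(c), they belong to $\Gamma_L$ for every weak solution $L$. Lemma \ref{chain} gives $\fq_L\ge\sin^{m-1}(\alpha+\theta)/\eps^m=Q$.
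\end{proof}

\begin{prop}\label{loweven}
There is a configuration, invariant under $(u,w)\mapsto(-u,-w)$, all of whose weak solutions have ratio at least $\eps^{1-n}$.
\end{prop}

\begin{proof}
Let $e_0,\dots,e_{n-1}$ be an orthonormal basis. Put $u_0=e_0$ and, for $1\le i<n$,
\[
u_i=\eps u_{i-1}+\sqrt{1-\eps^2}\,e_i,\qquad w_i=u_{i-1}.
\]
Then $u_i\cdot u_j=\eps^{|i-j|}$. Take the pairs $\pm(u_i,w_i)$, $1\le i<n$, and let $K$ be the convex hull of $B$ and the points $\pm\eps^{-j}u_j$, $1\le j<n$. We have
\[
|\eps^{-j}u_j\cdot w_i|=\eps^{|j-i+1|-j}\le\eps^{1-i},
\]
with equality for $j=i$, and $\eps^{1-i}\ge1$. So all pairs lie in $\Gamma_K$. Apply Lemmas \ref{basic}(c) and \ref{chain}, with $u_{i-1}\cdot w_i=1$ and $u_i\cdot w_i=\eps$.
\end{proof}

\section{Proof of the Main Results}

We record some properties of the bounds. The function $M_n(m,A)$ is nondecreasing in $m$. It is continuous in $A$, being locally a maximum of finitely many terms. Maximizing over real $N>0$ gives
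\[
\log M_n(m,A)\le\frac2{en}A^{n/2}.
\]
Next, $\sin(\alpha+\theta)/\sin\alpha=\cos\theta+\cot\alpha\sin\theta\le e^{\theta\cot\alpha}$ for $\theta\ge0$, with agreement to first order at $0$. Hence $F_m\le F_\infty$ and $F_m\to F_\infty$ pointwise. If $F$ is nonincreasing with fixed point $Q$, then $|Q'-Q|\le|Q'-F(Q')|$ for all $Q'$. It follows that $Q(m,\alpha)$ is continuous in $\alpha$, is at most $Q(\infty,\alpha)$, and tends to $Q(\infty,\alpha)$ as $m\to\infty$.

\begin{proof}[\textbf{Proof of Theorems \ref{main}, \ref{plane} and \ref{even}}]
For $0<\eta<\alpha/2$, choose an odd Borel map $T:\sn\to\sn$ with finite range and $d(Tu,u)\le\eta$ for all $u$. Put $\mu_\eta=T_\#\mu$ and $\lambda_\eta=T_\#\lambda$. These measures are discrete, and they are even if $\mu$ and $\lambda$ are. The measure $\mu_\eta$ has at most $m$ atoms.

Given a closed set $\omega$, let $\omega'$ be the closure of $T^{-1}(\omega)$. The map $T$ sends $\omega'_{\frac\pi2-\alpha}$ into $\omega_{\frac\pi2-(\alpha-2\eta)}$, so
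\[
\mu_\eta(\omega)\le\mu(\omega')\le\lambda(\omega'_{\frac\pi2-\alpha})\le\lambda_\eta(\omega_{\frac\pi2-(\alpha-2\eta)}).
\]
Thus $\mu_\eta$ is $(\alpha-2\eta)$-related to $\lambda_\eta$. Proposition \ref{select} supplies a weak solution. By Proposition \ref{upgeneral}, \ref{upplane} or \ref{upeven}, it obeys the relevant bound with $\alpha-2\eta$ in place of $\alpha$. Let $\eta\to0$. Lemma \ref{basic}(b) gives a weak solution for $(\mu,\lambda)$ with the asserted bound, and Lemma \ref{basic}(a) shows that $\mu=\lambda(K,\cdot)$.

We turn to the lower bounds. If $M_n(m,c/\eps)\le1$, take a unit atom and the uniform probability measure on a small cap about it. Otherwise choose $N\le m$ attaining the maximum, and apply Proposition \ref{lowgeneral} and Lemma \ref{smooth}. This completes the proof of Theorem \ref{main}.

For finite $m$, the sharpness in Theorem \ref{plane} follows from Proposition \ref{lowplane} and Lemma \ref{smooth}, applied with any $Q<Q(m,\alpha)$. The case $m=\infty$ follows because $Q(m,\alpha)\to Q(\infty,\alpha)$. The last assertion of Theorem \ref{even} follows from Proposition \ref{loweven} and Lemma \ref{smooth}.
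\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{polytope}}]
The constant $\alpha$ exists by Proposition \ref{uniform}(a). Let $K$ be given by Theorem \ref{main}, and put
\[
C=\conv(\supp\mu),\qquad P=\conv\{\rho_K(u)u:u\in\supp\mu\}.
\]
Then $\fr_KC\subset P\subset K$, so $\fq_P\le\fq_K/\gamma$. For $u\in\supp\mu$, every normal of $K$ at $\rho_K(u)u$ is a normal of $P$ at the same point. Hence $P$ is a weak solution, and therefore a solution. Finally, every $P\in\mathcal P_\mu$ lies in $\fR_PC$, which gives $\fr_P\le\gamma\fR_P$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{conjecture}}]
The first assertion is Proposition \ref{counter}. In the second, sufficiency follows from Proposition \ref{uniform}(b) and Theorem \ref{main}. Necessity follows from Lemma \ref{basic}(a) and the last assertion of Proposition \ref{uniform}.
\end{proof}

For $n\ge3$ we have not determined the best constant between $c$ and $128$, and we made no attempt to optimize either. Let $Q_n(\alpha)$ be the least bound that can replace \eqref{mainbound} when $m=\infty$. Theorem \ref{main} shows that $\alpha^{n/2}\log Q_n(\alpha)$ stays between two positive constants as $\alpha\to0$. By Theorem \ref{plane}, it tends to $\pi$ when $n=2$.

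\begin{conj}
For every $n\ge3$, the limit $\lim_{\alpha\to0}\alpha^{n/2}\log Q_n(\alpha)$ exists.
\end{conj}

\end{document}
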